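\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Lf}{\mathsf{L}\colon}
\newcommand{\Rt}{\mathsf{R}\colon}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\inc}{inc}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Product Construction of Intensional Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Muskens' Model Existence theorem for the intensional type logic
\textsf{ITL} says that a sequent outside a sound provability property is
refuted by a countable normal intensional model. Completeness of a cut-free
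calculus is among its consequences. We give a short proof that does without
the possible values of Takahashi and Prawitz. The valuations that refute a
Hintikka sequent are made the base of an ordinary full type hierarchy, and an
object of the model is an arbitrary pair of a closed term, taken up to
interchangeability, and an element of that hierarchy. No induction is needed
to see that this model refutes the sequent. If the sequent is complete, the
hierarchy has one point in each type and the model is already countable and
normal.
\end{abstract}

\section{Introduction}

In the theory of types a sentence such as
\begin{equation}\label{impred}
\forall p\,(Kp\to p)
\end{equation}
can be instantiated with any sentence, (\ref{impred}) itself included. This
is what makes completeness hard to prove for calculi without Cut. A failed
search for a proof assigns truth values to some sentences only, and one
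cannot supply the missing values by recursion on instances, since an instance
may be more complex than the sentence it comes from.

Sch\"utte~\cite{schuette} reduced cut elimination to the problem of
completing such partial assignments. Takahashi~\cite{takahashi} and
Prawitz~\cite{prawitz} solved it by pairing each term with each of its
\emph{possible values}, a notion defined by recursion on types. An induction
on terms must then show that the value computed for a term is always a
possible one. Andrews~\cite{andrews} carried the method over to Church's
system, Brown and Smolka~\cite{brownsmolka} gave it a compact form for the
extensional theory, and it remains in use~\cite{becker,steen}.
Maehara's~\cite{maehara} variant takes its truth values from a lattice built
out of sequents; see Arai~\cite{arai} for a comparison.

Muskens~\cite{muskens} introduced \emph{intensional models}, a two-valued
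semantics for type theory without Extensionality, and proved a Model
Existence theorem for the resulting logic \textsf{ITL}. His proof extends a
sequent to a Hintikka sequent, builds a model out of possible values, and
then converts it into a second model that is \emph{normal}, i.e.\ in which
Leibniz equality is identity. Are the possible values and the conversion
needed? We prove the same theorem without either, from the definitions alone.

The closest precedent for our construction is the work of Dowek and
Hermant~\cite{dowekhermant} on intuitionistic natural deduction. Simplifying
Girard's~\cite{girard} reducibility candidates, they interpret type theory in
full function spaces over an algebra of sets of sequents, consult the value
of a formula at the instances of that formula, and pair terms with values to
obtain a second model, over a Heyting algebra of contexts. Brunel, Hermant and
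Houtmann~\cite{brunel} use related candidates for the classical sequent
calculus. The full hierarchy, the way values are consulted, and the pairing
are ideas that we take from this line of work. Our contribution is to use the
\emph{refuting valuations of a Hintikka sequent} as candidates. No algebra of
sequents or of contexts has to be developed, the model is two-valued at once,
and countability and normality can be read off. Interchangeability in all
contexts is a familiar relation from algebraic logic~\cite{blokpigozzi} and
from the study of compositionality~\cite{hodges}. The extension to a complete
Hintikka sequent is Muskens' version of Smullyan's~\cite{smullyan} argument,
somewhat shortened.

Section~\ref{informal} explains the idea. Sections~\ref{terms},
\ref{models} and~\ref{proofs} recall the syntax, semantics and calculus
of~\cite{muskens}; the two small results proved there serve only for the
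corollaries. The entire proof of Model Existence is in
section~\ref{modelex}.

\section{Informal Analysis}\label{informal}

Let $\Gamma$ prescribe truth values for some sentences, and let $\Omega$ be
the set of all functions from sentences to $\{0,1\}$ that obey these
prescriptions. Such functions need not respect logical form, so they are
easy to come by. The task is to find one that is truth in a model.

We interpret each sentence $\varphi$ as a whole function
$\sem{\varphi}\in\Omega$, and let
\[
\mbox{the truth value of $\varphi$}\ =\ \sem{\varphi}(\varphi).
\]
Whichever member of $\Omega$ the function $\sem{\varphi}$ may be, this truth
value agrees with $\Gamma$. More generally, \emph{any} sentence $\varphi$ can
be paired with \emph{any} $v\in\Omega$ to form a proposition, with truth value
$v(\varphi)$. In higher types any term can likewise be paired with any
element of the full function hierarchy over $\Omega$. As there is no
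compatibility condition on pairs, there is no need to prove that evaluation
preserves one. It suffices to find two operations with values in $\Omega$,
one for abstraction and one for the logical operator $\subset$. Each acts as
it should on sentences of its own shape and takes a default value elsewhere.

If $\Gamma$ prescribes a value for every sentence, $\Omega$ has a single
member. So has every function space over it, and only the terms are left.

\section{Terms}\label{terms}

The \emph{types} are generated from a finite set of \emph{basic} types by
forming \emph{complex} types $\langle\alpha_1\ldots\alpha_n\rangle$, where
$n\geq0$. A \emph{language} $\cL$ is a countable set of constants, each with a
unique type, and $\cL_\alpha$ consists of those of type $\alpha$. Every type
has denumerably many variables.

\begin{definition}
The \emph{terms} of $\cL$ are generated as follows.
\begin{enumerate}
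\item Variables and constants are terms of their own type, and $\bot$ is a
term of type $\langle\rangle$.
\item If $A$ has type $\langle\beta\vec\alpha\rangle$ and $B$ has type
$\beta$, then $AB$ has type $\langle\vec\alpha\rangle$.
\item If $A$ has type $\langle\vec\alpha\rangle$ and $x$ is a variable of type
$\beta$, then $\lambda x.A$ has type $\langle\beta\vec\alpha\rangle$.
\item If $A$ and $B$ have the same complex type, then $A\subset B$ has type
$\langle\rangle$.
\end{enumerate}
\end{definition}

\noindent A \emph{sentence} is a closed term of type $\langle\rangle$.
Application associates to the left, sequences such as $\vec C$ may be empty,
and all expressions are assumed to be well typed. One abbreviates
$\varphi\subset\psi$ as $\varphi\to\psi$,
$(\lambda x.\bot\to\bot)\subset(\lambda x.\varphi)$ as $\forall x\varphi$, and
$\forall z(zA\to zB)$, with $z$ new, as $A=B$.

For a substitution $\sigma$, the term $A\sigma$ results from replacing each
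free occurrence of a variable $x$ in $A$ by $\sigma(x)$. We write
$\sigma[x:=B]$ for $\sigma$ changed to have value $B$ at $x$, and $\{x:=B\}$
for the identity substitution changed in this way. We substitute only where
no variable is captured. Alphabetic variants are not identified.

A \emph{sequent} is a set, possibly infinite, of \emph{signed sentences}
$\Lf\varphi$ and $\Rt\varphi$. It is also written $\Pi\Rightarrow\Sigma$,
where $\Pi$ collects the sentences signed $\mathsf L$ and $\Sigma$ those
signed $\mathsf R$.

\section{Intensional Models}\label{models}

We represent relations by their characteristic functions and identify a
function of no arguments with its value. An \emph{assignment} for a family of
sets $D_\alpha$ sends the variables of each type $\alpha$ into $D_\alpha$, and
$a[d/x]$ is the assignment $a$ changed to have value $d$ at $x$.

\begin{definition}
An \emph{intensional model} $M=\langle D,I,E\rangle$ for $\cL$ consists of
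pairwise disjoint non-empty sets $D_\alpha$, an \emph{intension} $I(a,A)$ for
each assignment $a$ and term $A$, and an \emph{extension}
$E(d)\colon D_{\alpha_1}\times\cdots\times D_{\alpha_n}\to\{0,1\}$ for each
$d\in D_{\langle\alpha_1\ldots\alpha_n\rangle}$. With $V(a,A)$ short for
$E(I(a,A))$, the following must hold.
\begin{enumerate}
\item[(I1)] $I(a,A)\in D_\alpha$ for $A$ of type $\alpha$;
\item[(I2)] $I(a,x)=a(x)$;
\item[(I3)] $I(a,A)$ depends on $a$ only at the free variables of $A$;
\item[(I4)] $I(a,A\{x:=B\})=I(a[I(a,B)/x],A)$ when $B$ is free for $x$ in $A$;
\item[(V1)] $V(a,\bot)=0$;
\item[(V2)] $V(a,AB)(\vec d)=V(a,A)(I(a,B),\vec d)$;
\item[(V3)] $V(a,\lambda x.A)(d,\vec d)=V(a[d/x],A)(\vec d)$;
\item[(V4)] $V(a,A\subset B)=1$ iff $V(a,A)(\vec d)\leq V(a,B)(\vec d)$ for
all $\vec d$.
\end{enumerate}
\end{definition}

\noindent For closed terms we omit $a$. The model \emph{refutes} a sequent
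$\Gamma$ if $V(\varphi)=1$ whenever $\Lf\varphi\in\Gamma$ and $V(\varphi)=0$
whenever $\Rt\varphi\in\Gamma$. A sequent that no intensional model refutes is
\emph{i-valid}.

A model is \emph{countable} if all its domains are, and \emph{normal} if
$V(\lambda x\lambda x'.x=x')(d,d')=1$ implies $d=d'$, in every type. By the
clauses above, this value is $1$ iff $E(p)(d)\leq E(p)(d')$ for all $p$. Thus
normality says:
\begin{equation}\label{normal}
\mbox{if $d\neq d'$ in $D_\alpha$, then $E(p)(d)=1$ and $E(p)(d')=0$ for some
$p\in D_{\langle\alpha\rangle}$.}
\end{equation}

Constants can be added or reinterpreted at will, as the next proposition
shows. In particular, i-validity is unaffected when the language is enlarged.

\begin{proposition}\label{reinterpret}
Let $\langle D,I,E\rangle$ be an intensional model for $\cL$, let $\cK$ be a
language, and let $d_c\in D_\alpha$ be given for each $c\in\cK_\alpha$. There
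is an intensional model $\langle D,I',E\rangle$ for $\cL\cup\cK$ in which
$I'(c)=d_c$ for $c\in\cK$, and $I'$ agrees with $I$ on terms without constants
from $\cK$.
\end{proposition}
\begin{proof}
Given $A$, take distinct $c_1,\ldots,c_n\in\cK$ that include all members of
$\cK$ occurring in $A$. Obtain $A'$ by replacing them with distinct new
variables $y_1,\ldots,y_n$, and put
$I'(a,A)=I(a[d_{c_1}/y_1]\cdots[d_{c_n}/y_n],A')$. By (I3) and (I4) the choice
of $\vec c$ and $\vec y$ is immaterial. An instance of one of the eight
conditions involves finitely many terms and variables. If a single choice is
made for all of these, it reduces to the same condition for $I$.
\end{proof}

\section{Proof Theory}\label{proofs}

\begin{table}[t]
\[
\begin{array}{cc}\hline\\[-1ex]
\multicolumn{2}{c}{
\dfrac{\Pi\Rightarrow\Sigma}{\Pi,\Pi'\Rightarrow\Sigma,\Sigma'}\,[W]\qquad
\dfrac{}{\Pi,\varphi\Rightarrow\Sigma,\varphi}\,[R]\qquad
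\dfrac{}{\Pi,\bot\Rightarrow\Sigma}\,[\bot\mathsf L]}\\[4ex]
\dfrac{\Pi,A\{x:=B\}\vec C\Rightarrow\Sigma}
      {\Pi,(\lambda x.A)B\vec C\Rightarrow\Sigma}\,[\lambda\mathsf L]&
\dfrac{\Pi\Rightarrow\Sigma,A\{x:=B\}\vec C}
      {\Pi\Rightarrow\Sigma,(\lambda x.A)B\vec C}\,[\lambda\mathsf R]\\[4ex]
\dfrac{\Pi,B\vec C\Rightarrow\Sigma\qquad\Pi\Rightarrow\Sigma,A\vec C}
      {\Pi,A\subset B\Rightarrow\Sigma}\,[{\subset}\mathsf L]&
\dfrac{\Pi,A\vec c\Rightarrow\Sigma,B\vec c}
      {\Pi\Rightarrow\Sigma,A\subset B}\,[{\subset}\mathsf R]\\[3ex]\hline
\end{array}
\]
\caption{\label{rules}The calculus of \textsf{ITL}. In
$[{\subset}\mathsf R]$ the displayed constants are distinct and do not occur
in the conclusion.}
\end{table}

Table~\ref{rules} gives Muskens' calculus. A sequent $\Pi\Rightarrow\Sigma$ is
\emph{provable}, written $\Pi\vdash\Sigma$, if some finite subset of it has a
derivation. Derivations may use additional constants.

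\begin{theorem}[Soundness]\label{soundness}
Every provable sequent is i-valid.
\end{theorem}
\begin{proof}
Suppose that $M$ refutes the conclusion of a rule. This is impossible for
$[R]$ and $[\bot\mathsf L]$. For $[W]$, $M$ refutes the premise, and for
$[{\subset}\mathsf L]$ it refutes one of the premises, by (V2) and (V4). For
the $\lambda$ rules it refutes the premise, since (V2), (V3) and (I4) give
$V((\lambda x.A)B\vec C)=V(A\{x:=B\}\vec C)$. For $[{\subset}\mathsf R]$ there
are $\vec d$ with $V(A)(\vec d)=1$ and $V(B)(\vec d)=0$. Reinterpreting
$\vec c$ as $\vec d$ by proposition~\ref{reinterpret} gives a model that
refutes the premise.
\end{proof}

\section{Model Existence}\label{modelex}

We first construct a model for any Hintikka sequent. The theorem will then
follow by extending a given sequent to a complete one.

\begin{definition}
A sequent $\Gamma$ of $\cL$ is a \emph{Hintikka sequent} in $\cL$ if
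\begin{enumerate}
\item[(H1)] $\Lf\bot\notin\Gamma$, and no sentence occurs in $\Gamma$ with
both signs;
\item[(H2)] if $(\lambda x.A)B\vec C$ occurs in $\Gamma$ with some sign, then
$A\{x:=B\}\vec C$ occurs in $\Gamma$ with that sign;
\item[(H3)] if $\Lf A\subset B\in\Gamma$, then for all closed $\vec C$ either
$\Rt A\vec C\in\Gamma$ or $\Lf B\vec C\in\Gamma$;
\item[(H4)] if $\Rt A\subset B\in\Gamma$, then $\Lf A\vec c\in\Gamma$ and
$\Rt B\vec c\in\Gamma$ for some constants $\vec c$.
\end{enumerate}
It is \emph{complete} if it contains $\Lf\varphi$ or $\Rt\varphi$ for every
sentence $\varphi$ of $\cL$.
\end{definition}

\begin{lemma}[Hintikka Lemma]\label{hintikka}
Suppose that $\cL$ has a constant of each basic type. Every Hintikka sequent
$\Gamma$ in $\cL$ is refuted by an intensional model for $\cL$ which, if
$\Gamma$ is complete, is countable and normal.
\end{lemma}

\begin{proof}
\emph{Valuations.} Let $\Omega$ be the set of all functions $v$ from the
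sentences of $\cL$ to $\{0,1\}$ such that $v(\varphi)=1$ whenever
$\Lf\varphi\in\Gamma$ and $v(\varphi)=0$ whenever $\Rt\varphi\in\Gamma$. Put
$v_0(\varphi)=1$ iff $\Lf\varphi\in\Gamma$. By (H1), $v_0\in\Omega$ and
$v_0(\bot)=0$. Let
\[
F_\alpha=\{0\}\quad\mbox{for basic $\alpha$},\qquad
F_{\langle\alpha_1\ldots\alpha_n\rangle}
=\Omega^{F_{\alpha_1}\times\cdots\times F_{\alpha_n}},
\]
so that $F_{\langle\rangle}=\Omega$. Each $F_\alpha$ has a default element
$o_\alpha$, namely $0$ or the constant function with value $v_0$.

For $v\in\Omega$, let $\red(v)$ agree with $v$ except that
\[
\red(v)\bigl((\lambda x.A)B\vec C\bigr)=v\bigl(A\{x:=B\}\vec C\bigr).
\]
A sentence has this form in at most one way, and $\red(v)\in\Omega$ by (H2).

For complex $\alpha$ and $f,g\in F_\alpha$, let $\inc_\alpha(f,g)$ agree with
$v_0$ except that, for all closed $A$ and $B$ of type $\alpha$,
\[
\inc_\alpha(f,g)(A\subset B)=1\iff
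f(\vec h)(A\vec C)\leq g(\vec h)(B\vec C)\mbox{ for all $\vec h,\vec C$}.
\]
Here $\vec h$ ranges over the domain of $f$ and $\vec C$ over closed terms.
Recall that $f(\vec h)$ and $g(\vec h)$ belong to $\Omega$. If
$\Lf A\subset B\in\Gamma$, each inequality therefore has left side $0$ or
right side $1$, by (H3). If $\Rt A\subset B\in\Gamma$, the inequality fails
for the constants $\vec c$ of (H4) and any $\vec h$. Hence
$\inc_\alpha(f,g)\in\Omega$.

For an assignment $b$ for $F$ and a term $A$ of type $\alpha$ we can now
define $\sem{A}_b\in F_\alpha$ by
\begin{gather*}
\sem{x}_b=b(x),\qquad \sem{c}_b=o_\alpha\ \mbox{ for }c\in\cL_\alpha,\qquad
\sem{\bot}_b=v_0,\\
\sem{AB}_b(\vec h)=\sem{A}_b(\sem{B}_b,\vec h),\qquad
\sem{\lambda x.A}_b(g,\vec h)=\red\bigl(\sem{A}_{b[g/x]}(\vec h)\bigr),\\
\sem{A\subset B}_b=\inc_\beta(\sem{A}_b,\sem{B}_b)
\quad\mbox{for $A,B$ of type $\beta$}.
\end{gather*}
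As with any definition of this shape, $\sem{A}_b$ depends on $b$ only at the
free variables of $A$, and
\begin{equation}\label{subst}
\sem{A\{x:=B\}}_b=\sem{A}_{b[\sem{B}_b/x]}
\quad\mbox{when $B$ is free for $x$ in $A$}.
\end{equation}
This is the usual induction on $A$. The one case that is not immediate is
$A\equiv\lambda y.C$ with $x$ free in $A$. Then $y$ differs from $x$ and is
not free in $B$, so $\sem{B}_{b[g/y]}=\sem{B}_b$ and the induction hypothesis
gives $\sem{C\{x:=B\}}_{b[g/y]}=\sem{C}_{b[\sem{B}_b/x][g/y]}$ for all $g$, as
required.

\medskip\noindent
\emph{The model.} A \emph{context} $\varphi[\;]$ is a sentence in which one
occurrence of a closed subterm has been left blank. Call closed terms $A$ and
$B$ of the same type \emph{interchangeable} if $v(\varphi[A])=v(\varphi[B])$
for all $v\in\Omega$ and all contexts that fit them. Write $\overline A$ for
the equivalence class of $A$, and let
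\[
D_\alpha=\{\overline A\mid A\mbox{ is closed and of type }\alpha\}
\times F_\alpha .
\]
These sets are pairwise disjoint. They are non-empty, as each type has a
constant or a term $\lambda\vec x.\bot$. Any assignment $a$ for $D$ can be
written as $a(x)=\langle\overline{\sigma(x)},b(x)\rangle$, with $\sigma$ a
substitution of closed terms and $b$ an assignment for $F$. With this
notation, and with $d_i=\langle\overline{C_i},h_i\rangle$, define
\[
I(a,A)=\langle\overline{A\sigma},\sem{A}_b\rangle,\qquad
E(\langle\overline A,f\rangle)(\vec d)=f(\vec h)(A\vec C).
\]
Neither depends on the representatives: in the sentences $\varphi[A\sigma]$
and $A\vec C$ these can be exchanged one occurrence at a time without changing
the value under any $v\in\Omega$.

Conditions (I1)--(I3) are immediate. Condition (I4) follows from
(\ref{subst}) and the identity $(A\{x:=B\})\sigma=A(\sigma[x:=B\sigma])$. The
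other four are read off from
\begin{equation}\label{diag}
V(a,A)(\vec d)=\sem{A}_b(\vec h)\bigl((A\sigma)\vec C\bigr).
\end{equation}
\begin{enumerate}
\item[(V1)] $V(a,\bot)=v_0(\bot)=0$.
\item[(V2)] Both sides equal
$\sem{A}_b(\sem{B}_b,\vec h)\bigl((A\sigma)(B\sigma)\vec C\bigr)$.
\item[(V3)] Let $d=\langle\overline B,g\rangle$ and
$v=\sem{A}_{b[g/x]}(\vec h)$. The left side is
$\red(v)\bigl(((\lambda x.A)\sigma)B\vec C\bigr)$ and the right side is
$v\bigl((A(\sigma[x:=B]))\vec C\bigr)$. These are equal by the definition of
$\red$.
\item[(V4)] $V(a,A\subset B)=
\inc_\beta(\sem{A}_b,\sem{B}_b)(A\sigma\subset B\sigma)$, and by (\ref{diag})
the inequalities defining this value are exactly
$V(a,A)(\vec d)\leq V(a,B)(\vec d)$, for all $\vec d$.
\end{enumerate}
So $M=\langle D,I,E\rangle$ is an intensional model. For a sentence $\varphi$,
(\ref{diag}) says that $V(\varphi)=\sem{\varphi}_b(\varphi)$. Since
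$\sem{\varphi}_b\in\Omega$, $M$ refutes $\Gamma$.

\medskip\noindent
\emph{The complete case.} If $\Gamma$ is complete, then $\Omega=\{v_0\}$, so
$V(\varphi)=v_0(\varphi)$ for all sentences and every $F_\alpha$ is a
singleton. Each object is thus $I(A)$ for a closed term $A$, and $M$ is
countable. If $I(A)\neq I(B)$ in $D_\alpha$, then
$\overline A\neq\overline B$, so $V(\varphi[A])\neq V(\varphi[B])$ for some
context. Passing to $\varphi[\;]\subset\bot$ if necessary, we have
$V(\varphi[A])=1$ and $V(\varphi[B])=0$. Let $p=I(\lambda x.\varphi[x])$, with
$x$ new. Then $E(p)(I(A))=1$ and $E(p)(I(B))=0$ by (V3) and (I4), which proves
(\ref{normal}).
\end{proof}

\noindent One more definition is needed to state the theorem.

\begin{definition}
A \emph{provability property} in a language is a set of sequents of that
language that is closed under the rules of Table~\ref{rules}. It is
\emph{sound} if no intensional model for the language refutes any of its
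members.
\end{definition}

\begin{theorem}[Model Existence, Muskens~\cite{muskens}]\label{main}
Let $\cL$ and $\cC$ be disjoint languages, with every $\cC_\alpha$ denumerably
infinite, and let $\cP$ be a sound provability property in $\cL\cup\cC$. Every
sequent $\Gamma$ of $\cL$ with $\Gamma\notin\cP$ is refuted by a countable
normal intensional model.
\end{theorem}

\begin{proof}
List the signed sentences of $\cL\cup\cC$ as
$\vartheta_0,\vartheta_1,\ldots$ and put $\Gamma_0=\Gamma$. Given $\Gamma_j$,
let $\Delta_j=\{\vartheta_j\}$, unless $\vartheta_j$ is of the form
$\Rt A\subset B$. In that case let
$\Delta_j=\{\vartheta_j,\Lf A\vec c,\Rt B\vec c\}$, where $\vec c$ are
distinct constants of $\cC$ that do not occur in
$\Gamma_j\cup\{\vartheta_j\}$. They exist because only finitely many constants
of $\cC$ occur there. Put
\[
\Gamma_{j+1}=
\begin{cases}
\Gamma_j&\mbox{if }\Gamma_j\cup\Delta_j\in\cP,\\
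\Gamma_j\cup\Delta_j&\mbox{otherwise,}
\end{cases}
\]
and $\Gamma^*=\bigcup_j\Gamma_j$. By construction no $\Gamma_j$ is in $\cP$.
For each $j$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma_j\cup\Delta_j\in\cP$;
\item[(b)] $\Gamma_k\cup\{\vartheta_j\}\in\cP$ for all sufficiently large $k$;
\item[(c)] $\vartheta_j\notin\Gamma^*$.
\end{enumerate}
Indeed, (a) implies (b) by $[{\subset}\mathsf R]$ and $[W]$, (b) implies (c)
because no $\Gamma_k$ is in $\cP$, and (c) implies (a) by construction.

It follows that $\Gamma^*$ is a Hintikka sequent in $\cL\cup\cC$. A violation
of (H1) would put some $\Gamma_k$ in $\cP$, by $[\bot\mathsf L]$ or $[R]$.
Given the equivalence of (b) and (c), the contrapositives of (H2) and (H3) are
applications of the $\lambda$ rules and of $[{\subset}\mathsf L]$, with side
formulas $\Gamma_k$. And if $\vartheta_j\in\Gamma^*$ then (a) fails, so
$\Delta_j\subseteq\Gamma^*$, which gives (H4).

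Let $M$ be the model that lemma~\ref{hintikka} provides for $\Gamma^*$. For
any sentence $\varphi$, let $\vartheta$ be $\Lf\varphi$ if $V(\varphi)=1$ and
$\Rt\varphi$ otherwise. Then $M$ refutes every $\Gamma_k\cup\{\vartheta\}$. As
$\cP$ is sound, (b) fails for $\vartheta$, and so $\vartheta\in\Gamma^*$.
Hence $\Gamma^*$ is complete, and $M$, which refutes $\Gamma$, is countable
and normal. The same holds for the restriction of $M$ to the terms of $\cL$.
\end{proof}

\noindent The corollaries drawn in~\cite{muskens} all follow from one
instance of the theorem. The provable sequents of $\cL\cup\cC$ form a
provability property: given provable premises of a rule, weaken derivable
finite subsets of them until they have the same finitely many side formulas,
and apply the rule. This property is sound by theorem~\ref{soundness}. So
every unprovable sequent is refuted by a countable normal intensional model.

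\begin{corollary}[Generalized Completeness]
Every i-valid sequent is provable.
\end{corollary}
\begin{proof}
An unprovable sequent has a refuting model.
\end{proof}

\begin{corollary}[Generalized Compactness]
Every i-valid sequent has a finite i-valid subset.
\end{corollary}
\begin{proof}
It has a finite derivable subset, to which soundness applies.
\end{proof}

\begin{corollary}[Generalized L\"owenheim--Skolem]
A sequent refuted by an intensional model is refuted by a countable normal
one.
\end{corollary}
\begin{proof}
By soundness it is unprovable.
\end{proof}

\begin{corollary}[Cut elimination]
From $\Pi\vdash\Sigma,\varphi$ and $\Pi,\varphi\vdash\Sigma$ it follows that
$\Pi\vdash\Sigma$.
\end{corollary}
\begin{proof}
A model refuting $\Pi\Rightarrow\Sigma$ would refute one of the two provable
sequents. So $\Pi\Rightarrow\Sigma$ is i-valid, and hence provable.
\end{proof}

\section{Conclusion}

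We have obtained Model Existence for \textsf{ITL} from a single model whose
domains are Cartesian products. Three parts of the original proof have
dropped out. The first is the recursive definition of the possible extensions
of a term. The second is the induction showing that every term evaluates to
one of them; in its place are the direct checks that $v_0$, $\red(v)$ and
$\inc_\alpha(f,g)$ lie in $\Omega$. The third is the passage from an arbitrary
model to a normal one, together with the congruence properties of Leibniz
equality on which it rests. Induction on terms is used only for routine facts
about free variables and substitution, which the original proof needs as well.

An impredicative step remains, as one should expect: already for second-order
logic, cut elimination is equivalent over weak arithmetic to the
$1$-consistency of second-order arithmetic (see~\cite{arai}). Here that step
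is the formation of the full function spaces $F_\alpha$ and the quantification
over them in the definition of $\inc_\alpha$. For the sequent $\Gamma^*$ these
spaces turn out to be singletons, but we learn this only from the model that
is built out of them.

\end{document}
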